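\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title{Acceleration from M theory and the Least Variation of the Fine Structure Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider warped, time dependent compactifications of a theory which obeys the strong
energy condition, such as eleven dimensional supergravity. The known bounds on transient
acceleration restrict the time dependence of the internal volume element, because
otherwise a term of the wrong sign appears. We show that this term cancels when the energy
condition is applied along a suitably tilted vector. What is left is an explicit remainder
which is suppressed by the Kaluza-Klein mass. We obtain two inequalities between the scale
factor and the internal volume which hold for every smooth compact internal geometry and
all initial conditions. When the remainder is negligible, they are also sufficient for a
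metric obeying the energy condition to exist. If the fine structure constant $\alpha$ is
inversely proportional to the volume, they bound its variation from below for any given
expansion history. For the $\Lambda$CDM history with $\Omega_{m0}=0.3$, $\alpha$ must have
varied by at least $5.7\%$ since the acceleration began, and the best possible bound in
eleven dimensions is below $6.0\%$. If the present drift is tuned to satisfy the atomic clock
limit, then $\alpha$ was at least $2.8\%$ smaller at the time of the Oklo reactor, which is
five orders of magnitude more than the data allow.
\end{abstract}
\maketitle

\section{Introduction}
It has proved difficult to obtain the observed acceleration of the Universe from the low
energy limit of M theory or superstring theory. Eleven dimensional supergravity obeys the
strong energy condition (SEC), and this forbids acceleration when the internal space is
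static, smooth, compact and without boundary \cite{gibbons,maldacena}. A time dependent
internal space allows a short period of acceleration \cite{townsend,ohta}, which occurs
around the turning point of the internal volume \cite{emparan}. However, the four dimensional
couplings then depend on time \cite{cline}. Gong and Wang added matter and radiation to the
hyperbolic compactification and solved the equations for a fine-tuned initial condition
\cite{gong}. They found that the present drift of the fine structure constant $\alpha$ is
too large, and they suggested that this is generic in models of transient acceleration. General
inequalities between the acceleration and the motion of the internal space were derived from
energy conditions in \cite{teo,wesley,sw1,obied,rt1}, and Steinhardt and Wesley used such
inequalities to constrain the variation of Newton's constant \cite{sw2}.

These inequalities rely on a restriction. The Einstein frame is defined by keeping one
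integral over the internal space constant, but the derivations take the time derivative of the
integrand to vanish at every point. Koster and Postma pointed out that the no-go theorems
depend on this restriction \cite{koster}. Russo and Townsend derived the averaged inequality
without it and found a term of the wrong sign \cite{rt1}. They then constructed a de Sitter
compactification with $R_{00}\ge0$, argued that the dominant energy condition drives
such compactifications towards a singularity, and left open which equations of state are allowed in general
\cite{rt2}. Faruk used the same freedom to construct a bounce \cite{faruk}. Recently
Tonioni excluded future horizons without the restriction by assuming a strengthened SEC
\cite{tonioni}. That theorem concerns the infinite future and does not limit a finite period of
acceleration. So, as far as we know, it has remained open whether a general compactification
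can give the observed acceleration with constant $\alpha$.

In this paper we answer this question for compactifications which evolve slowly compared with the
Kaluza-Klein scale, using only the ordinary SEC. We remove the restriction at the price of an
explicit remainder, and we show by an example that some remainder is unavoidable. We then find the
least variation of $\alpha$ that an expansion history requires. The internal manifold, the warp
factor, the fluxes, the spatial curvature and the initial conditions are left arbitrary. Section 2
contains the dimensional reduction and the two basic inequalities (\ref{main1}) and
(\ref{main2}). In section 3 we integrate them and obtain the bounds on $\alpha$. In section 4 we
compare the bounds with the data and discuss the assumptions.

\section{Dimensional Reduction}
We work in $D=4+d$ dimensions with $d\ge2$. Through the Einstein equations, the SEC states that
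\begin{equation}
\label{sec}
R_{MN}v^Mv^N\ge0
\end{equation}
for every timelike vector $v^M$, and by continuity for every null vector. It holds in eleven dimensional
supergravity and in the massless ten dimensional supergravities, whatever the fluxes are
\cite{gibbons,maldacena}. No other property of the matter will be used. We take the general
cosmological ansatz of \cite{rt1} in the form
\begin{equation}
\label{metric}
ds^2=e^{2A(t,y)}\left[-dt^2+a^2(t)\tilde g_{ij}dx^idx^j+g_{mn}(t,y)dy^mdy^n\right],
\end{equation}
where $\tilde g_{ij}$ has constant curvature $k$, all functions are smooth, and the internal space is
connected, compact and without boundary. Internal indices, the derivative $\nabla_m$ and the Ricci
tensor $r_{mn}$ refer to $g_{mn}$. We write $H=\dot a/a$ and $c=(d+2)/d$.

The quantities $t$ and $a$ belong to the four dimensional Einstein frame if
$\int d^dy\sqrt g\,e^{(d+2)A}$ is constant. Let $\langle f\rangle$ be the normalized average of $f$ with
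the weight $\sqrt g\,e^{(d+2)A}$. The physical volume of the internal space is
$V=\int d^dy\sqrt g\,e^{dA}\propto\langle e^{-2A}\rangle$. As in \cite{gong}, we take
$\alpha\propto1/V$, which is what the reduction of a $D$ dimensional Maxwell term with constant coupling
gives for any $A$. Define
\begin{equation}
\fl K_{mn}=\frac12\dot g_{mn},\qquad K=g^{mn}K_{mn},\qquad X=K+(d+2)\dot A,\qquad \theta=K+d\dot A.
\end{equation}
Here $X$ is the growth rate of the weight and $\theta$ is the growth rate of the physical volume
element. Since $d\langle f\rangle/dt=\langle\dot f+Xf\rangle$, we have
\begin{equation}
\label{frame}
\langle X\rangle=0,\qquad \langle\dot X\rangle=-\langle X^2\rangle,\qquad
\zeta\equiv\langle\theta\rangle=-2\langle\dot A\rangle .
\end{equation}
The restriction mentioned in the introduction is $X=0$. We do not impose it.

We need the operator $L=\nabla^2+(d+2)\nabla^mA\nabla_m$, which satisfies
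$\langle f_1Lf_2\rangle=-\langle\nabla f_1\cdot\nabla f_2\rangle$. The eigenvalues of $-L$ are the
squared masses of the Kaluza-Klein gravitons \cite{bachas}. If $m_1^2$ is the lowest non-zero one, then
\begin{equation}
\label{gap}
\langle f^2\rangle-\langle f\rangle^2\le m_1^{-2}\langle|\nabla f|^2\rangle .
\end{equation}
We also need the integrated Bochner formula of Bakry and \'Emery \cite{bakry},
\begin{equation}
\label{bochner}
\fl \left\langle[r_{mn}-(d+2)\nabla_m\nabla_nA]\nabla^mf\nabla^nf\right\rangle
=\langle(Lf)^2\rangle-\langle\nabla_m\nabla_nf\,\nabla^m\nabla^nf\rangle .
\end{equation}
This weighted geometry was applied to static compactifications in \cite{deluca}.

The metric in the square bracket of equation (\ref{metric}) is synchronous. Its Ricci tensor has the
components
\begin{eqnarray}
\fl \bar R_{00}=-3\frac{\ddot a}{a}-\dot K-K_{mn}K^{mn},\qquad
\bar R_{ij}=\left(\dot H+3H^2+\frac{2k}{a^2}+HK\right)a^2\tilde g_{ij},\nonumber\\
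\fl \bar R_{0m}=\nabla^nK_{nm}-\partial_mK,\qquad
\bar R_{mn}=r_{mn}+g_{mp}(\partial_t+3H+K)K^p{}_n .\nonumber
\end{eqnarray}
The conformal factor adds $-(d+2)(\bar\nabla_M\bar\nabla_NA-\partial_MA\partial_NA)-\Psi\bar g_{MN}$,
where bars refer to the synchronous metric and
\begin{equation}
\Psi=\bar\Box A+(d+2)\bar g^{MN}\partial_MA\partial_NA=LA-\ddot A-(3H+X)\dot A .
\end{equation}
With $\bar\nabla_0\bar\nabla_mA=\partial_m\dot A-K_m{}^n\partial_nA$,
$\bar\nabla_m\bar\nabla_nA=\nabla_m\nabla_nA-K_{mn}\dot A$ and
$\bar\nabla_i\bar\nabla_jA=-H\dot Aa^2\tilde g_{ij}$, we get
\begin{eqnarray}
\label{r00}
\fl R_{00}=P+\Psi,\qquad P=-3\frac{\ddot a}{a}-\dot X-K_{mn}K^{mn}+(d+2)\dot A^2,\\
\label{rij}
\fl R_{ij}=R_\perp a^2\tilde g_{ij},\qquad R_\perp=\dot H+3H^2+\frac{2k}{a^2}+HX-\Psi,\\
\label{r0m}
\fl R_{0m}=e^{-(d+2)A}\nabla^n\left(e^{(d+2)A}K_{nm}\right)-\partial_mX+(d+2)\dot A\partial_mA,\\
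\label{rmn}
\fl R_{mn}+R_{00}g_{mn}=r_{mn}-(d+2)(\nabla_m\nabla_nA-\partial_mA\partial_nA)+N_{mn},
\end{eqnarray}
where $N_{mn}=g_{mp}(\partial_t+3H+X)K^p{}_n+Pg_{mn}$ contains only time derivatives. Equation
(\ref{frame}) gives $\langle\Psi\rangle=(\dot\zeta+3H\zeta)/2$, so
\begin{equation}
\label{av1}
\fl \langle R_{00}\rangle=\frac12(\dot\zeta+3H\zeta)-3\frac{\ddot a}{a}+\langle X^2\rangle
-\langle K_{mn}K^{mn}\rangle+(d+2)\langle\dot A^2\rangle .
\end{equation}
The term $\langle X^2\rangle$ is the obstacle found in \cite{rt1}. It can be of order $H^2$ however small the
internal space is, and it can balance a positive $\ddot a$ when $\zeta=0$.

To remove this term, we follow a flow which preserves the weight. Because $\langle X\rangle=0$, the equation
\begin{equation}
\label{tilt}
L\chi=-X,\qquad \langle\chi\rangle=0
\end{equation}
has a unique smooth solution at each time. We set $\xi^m=\nabla^m\chi$ and $U=\partial_t+\xi^m\partial_m$.
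This is Moser's construction \cite{moser}, and $\xi^m$ is similar to the compensators used in warped
effective actions \cite{giddings}. Now consider
\begin{equation}
\label{sdef}
S=R_{00}+2R_{0m}\xi^m+(R_{mn}+R_{00}g_{mn})\xi^m\xi^n .
\end{equation}
We claim that the SEC implies
\begin{equation}
\label{spos}
S\ge0,\qquad S+R_\perp\ge0,
\end{equation}
even where $U$ is spacelike. Write $\xi=se$ with $s\ge0$ and $g_{mn}e^me^n=1$, let $e_\perp$ be a unit vector
of $a^2\tilde g_{ij}$, and put $R[v]=R_{MN}v^Mv^N$. Note that $R_{00}+R_\perp=R[\partial_t+e_\perp]\ge0$. If
$s\le1$, then $U$ is timelike or null, $l=U+\sqrt{1-s^2}\,e_\perp$ is null, and
\begin{equation}
S=R[U]+s^2R_{00},\qquad S+R_\perp=R[l]+s^2(R_{00}+R_\perp).
\end{equation}
If $s>1$, we use the null vectors $\partial_t\pm e$ and write
\begin{equation}
S=R_{00}+\frac{s(s+1)}{2}R[\partial_t+e]+\frac{s(s-1)}{2}R[\partial_t-e].
\end{equation}
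In both cases the inequalities (\ref{spos}) follow.

Next we average $S$. We integrate equation (\ref{r0m}) by parts, and we apply equation (\ref{bochner}) with
$f=\chi$ to equation (\ref{rmn}). By equation (\ref{tilt}), the results are
\begin{eqnarray}
\label{av2}
\fl 2\langle R_{0m}\xi^m\rangle=-2\langle X^2\rangle-2\langle K^{mn}\nabla_m\xi_n\rangle
+2(d+2)\langle\dot A\,\xi\cdot\nabla A\rangle,\\
\fl \langle(R_{mn}+R_{00}g_{mn})\xi^m\xi^n\rangle=\langle X^2\rangle-\langle\nabla_m\xi_n\nabla^m\xi^n\rangle
+(d+2)\langle(\xi\cdot\nabla A)^2\rangle\nonumber\\
\label{av3}
+\langle N_{mn}\xi^m\xi^n\rangle .
\end{eqnarray}
In the sum of equations (\ref{av1}), (\ref{av2}) and (\ref{av3}), the terms $\langle X^2\rangle$ cancel. The
other quadratic terms combine into $(d+2)B^2-|K_{mn}+\nabla_m\xi_n|^2$, where $B=\dot A+\xi\cdot\nabla A$.
By equation (\ref{tilt}), the trace of $K_{mn}+\nabla_m\xi_n$ is $-(d+2)B$. Let $\sigma_{mn}$ be its traceless
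part. Since $(d+2)-(d+2)^2/d=-2c$, we get the exact identities
\begin{eqnarray}
\label{id1}
\langle S\rangle=\frac12(\dot\zeta+3H\zeta)-3\frac{\ddot a}{a}-\Sigma,\\
\label{id2}
\langle S+R_\perp\rangle=-2\dot H+\frac{2k}{a^2}-\Sigma,\\
\label{sigma}
\Sigma=2c\langle B^2\rangle+\langle\sigma_{mn}\sigma^{mn}\rangle-\langle N_{mn}\xi^m\xi^n\rangle .
\end{eqnarray}

We now bound $\Sigma$ from below. Both $N_{mn}$ and $Q=P-\ddot A-(3H+X)\dot A$ are built from the first
and second time derivatives of the metric, with no internal gradients. Let $\omega(t)\ge0$ be the smallest
number such that $N_{mn}\le\omega^2g_{mn}$ and $Q\le\omega^2$ on the whole internal space, and define
\begin{equation}
\epsilon=\frac{\omega}{m_1},\qquad Z=e^{A_{\max}-A_{\min}}.
\end{equation}
So $\epsilon$ compares the rate of evolution with the Kaluza-Klein mass, and $Z$ is the warping hierarchy.
From $\langle|\xi|^2\rangle=\langle X\chi\rangle$, the Schwarz inequality and equation (\ref{gap}), we get
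\begin{equation}
\label{xibound}
\langle|\xi|^2\rangle\le m_1^{-2}\langle X^2\rangle,\qquad
\langle N_{mn}\xi^m\xi^n\rangle\le\epsilon^2\langle X^2\rangle .
\end{equation}
The SEC also controls the warp factor, because $R_{00}=Q+LA\ge0$ gives
\begin{equation}
\label{subh}
-LA\le\omega^2 .
\end{equation}
Multiplying by $A-A_{\min}$ and averaging, we find $\langle|\nabla A|^2\rangle\le\omega^2\ln Z$. Hence
$|\langle\xi\cdot\nabla A\rangle|\le\epsilon(\langle X^2\rangle\ln Z)^{1/2}$, and
\begin{equation}
\fl 4\langle B^2\rangle\ge(\zeta-2\langle\xi\cdot\nabla A\rangle)^2
\ge\zeta^2-4\epsilon|\zeta|(\langle X^2\rangle\ln Z)^{1/2}.
\end{equation}
Therefore $2\Sigma\ge c\zeta^2-E$, where
\begin{equation}
\label{rem1}
E=2\epsilon^2\langle X^2\rangle+4c\,\epsilon|\zeta|(\langle X^2\rangle\ln Z)^{1/2}.
\end{equation}
Combining this with equations (\ref{spos}), (\ref{id1}) and (\ref{id2}), we find that every compactification
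(\ref{metric}) which obeys the SEC satisfies
\begin{eqnarray}
\label{main1}
\dot\zeta+3H\zeta\ge6\frac{\ddot a}{a}+c\zeta^2-E,\\
\label{main2}
c\zeta^2\le-4\dot H+\frac{4k}{a^2}+E .
\end{eqnarray}
For $X=0$ the remainder vanishes and we recover the known inequalities \cite{teo,wesley,sw1,rt1}.

It remains to relate $\zeta$ to $\alpha$. Let $\varphi=e^{-A}/\langle e^{-2A}\rangle^{1/2}$, so that
$\langle\varphi^2\rangle=1$ and $-\dot\alpha/\alpha=\dot V/V=\langle\varphi^2\theta\rangle$. Multiplying
equation (\ref{subh}) by $e^{-2A_{\min}}-e^{-2A}$ and averaging, we get
$2\langle|\nabla\varphi|^2\rangle\le\omega^2(Z^2-1)$. Equation (\ref{gap}) then gives
$1-\langle\varphi\rangle^2\le\epsilon^2(Z^2-1)/2$. By the Schwarz inequality,
$\langle|\varphi^2-1|\rangle^2\le\langle(\varphi-1)^2\rangle\langle(\varphi+1)^2\rangle=4(1-\langle\varphi\rangle^2)$,
so
\begin{equation}
\label{rem2}
\left|\frac{\dot\alpha}{\alpha}+\zeta\right|\le F\equiv\epsilon\sqrt{2(Z^2-1)}\,\max_y|\theta| .
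\end{equation}

Equations (\ref{main1}), (\ref{main2}) and (\ref{rem2}) involve no approximation. To see the size of the
remainders, suppose that the metric changes on the Hubble time scale, so that its first and second time
derivatives in an orthonormal frame are of order $H$ and $H^2$. Then $\epsilon$ is at most of order $H/m_1$,
and this is about $10^{-30}$ today even if $m_1$ is as low as $10^{-3}$ eV. For any hierarchy up to
$Z\sim10^{16}$, we then have $E\lesssim10^{-28}H^2$ and $F\lesssim10^{-14}H$.

When $E$ is neglected, the SEC implies nothing more about $a$ and $\zeta$. Take any smooth functions which
satisfy equations (\ref{main1}) and (\ref{main2}) with $E=0$ on a closed time interval. Choose
$A=-\frac12\int\zeta dt$ and $g_{mn}=b_0^2e^{-2cA}\hat g_{mn}$, where $\hat g_{mn}$ is the unit sphere. Then
$X=0$, $Z=1$, $R_{0m}=0$, and
\begin{equation}
\label{converse}
\fl R_{00}=\frac12(\dot\zeta+3H\zeta-c\zeta^2)-3\frac{\ddot a}{a}\ge0,\qquad
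R_{00}+R_\perp=-2\dot H+\frac{2k}{a^2}-\frac c2\zeta^2\ge0 .
\end{equation}
In addition, $R_{mn}=[d-1+O(b_0^2)]\hat g_{mn}$ is positive for small $b_0$. So the metric obeys the SEC, and
the two inequalities are sufficient as well as necessary.

Two examples with $d=2$ and $A=k=0$ show that neither the tilt nor the remainder can be dispensed with.

(1) Take $a=e^{Ht}$ with constant $H>0$, and a torus with $g_{mn}=b^2\delta_{mn}$, where
$b=\cos\nu t+f(y)\sin\nu t$ and $\nu^2=3H^2/2$. Let $f$ be a smoothed square wave with zero mean, unit mean
square and $|f|\le1.2$. The volume is constant and $R_{00}=-3H^2+2\nu^2=0$. At $t=0$ we also have
$R_{00}+R_\perp=H^2(3+\sqrt6f)>0$, and this persists for a time which does not depend on the size of the
torus. So the conditions $R_{00}\ge0$ and $R_{00}+R_\perp\ge0$ allow acceleration with constant $\alpha$, however
large $m_1$ is. Only tilted vectors reveal, through $R_{0m}\neq0$, that this metric violates the SEC.

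(2) Let $g_{mn}$ be the unit sphere at $t=0$, with polar angle $\vartheta$. Fix $0<\tau<1$ and a small $\lambda>0$,
and choose at $t=0$
\begin{eqnarray}
\fl K^m{}_n=\lambda\cos\vartheta\,\delta^m_n,\qquad
\partial_tK^m{}_n=\frac12\dot X\delta^m_n+\tau\sin^2\vartheta\,{\rm diag}(1,-1),\nonumber\\
\fl H=2\lambda,\qquad \frac{\ddot a}{a}=\beta\lambda^2,\qquad
\beta=\frac14\left\langle\frac{\tau\sin^4\vartheta}{1+\tau\sin^2\vartheta}\right\rangle>0 .
\end{eqnarray}
We fix $\dot X$ by requiring $R_{00}=\lambda^2[\beta+\sin^2\vartheta/(1+\tau\sin^2\vartheta)]$. Equation
(\ref{r00}) then gives $\langle\dot X\rangle=-4\lambda^2/3=-\langle X^2\rangle$, so these data extend to a
family of metrics with constant volume. The other components are $R_{0\vartheta}=\lambda\sin\vartheta$,
$R^m{}_n=\delta^m_n+\tau\sin^2\vartheta\,{\rm diag}(1,-1)+O(\lambda^2)$ and
$R_\perp=\lambda^2(\beta+8+4\cos\vartheta)$. Since
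$R_{00}-R_{0\vartheta}^2/R_{\vartheta\vartheta}=\beta\lambda^2+O(\lambda^4)$, the Ricci tensor is positive
definite near $t=0$. Thus the full SEC holds and $\ddot a>0$, while $\alpha$ is constant. As $\lambda\to0$ we have
$\omega^2\to\tau$, $m_1^2=2$ and $E\simeq4\tau\lambda^2/3$. For small $\tau$ we have $\beta\simeq2\tau/15$, so
$6\ddot a/a\simeq3E/5$. Hence equation (\ref{main1}) is false without $E$, and the coefficient $2$ in equation
(\ref{rem1}) cannot be lowered below $6/5$.

\section{Four Dimensional Cosmology}
The model of \cite{gong} is the special case $e^{2A}=b^{-d}(t)$, $g_{mn}=b^{d+2}(t)\hat g_{mn}$ with hyperbolic
$\hat g_{mn}$, for which $E=F=0$ exactly. With dust and radiation, its field equations give
$R_{00}=8\pi G(\rho_m/2+\rho_r)$, $R_\perp=8\pi G(\rho_m/2+\rho_r/3)$ and $R_{0m}=R_{mn}=0$, so the SEC holds.
The results below therefore cover all of its solutions.

We return to the general case, with $H>0$. A subscript $0$ on $t$, $a$, $H$, $\eta$, $\zeta$ or $\alpha$ denotes
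the present value. Define
\begin{equation}
\ell(t)=\int_t^{t_0}\zeta\,dt',\qquad J=6\frac{\ddot a}{a}-E .
\end{equation}
By equation (\ref{rem2}), $\ell$ differs from $\ln(\alpha/\alpha_0)$ by at most $|\int_t^{t_0}Fdt'|$. We use the
time $\eta$ with $dt=a^3d\eta$, and a prime on a function denotes $d/d\eta$. Equation (\ref{main1}) becomes
\begin{equation}
\label{concave}
\ell''+c\ell'^2\le-a^6J .
\end{equation}
So $\ell$ is a concave function of $\eta$ while $J>0$. We draw four consequences from this inequality by
standard comparison arguments.

(1) {\it Total variation.} Consider an interval $\eta_1\le\eta\le\eta_2$, and let
$\Delta\ell=\ell_{\max}-\ell_{\min}$ on it. The Green's function of $-d^2/d\eta^2$ which vanishes at both ends is
$G(\eta,\bar\eta)=(\eta_<-\eta_1)(\eta_2-\eta_>)/(\eta_2-\eta_1)\ge0$, where $\eta_<$ and $\eta_>$ are the smaller
and the larger argument. Put
\begin{equation}
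I(\eta)=\int_{\eta_1}^{\eta_2}G(\eta,\bar\eta)\,a^6J\,d\bar\eta,\qquad I_*=\max I .
\end{equation}
The function $\ell-I$ is concave and equals $\ell$ at the ends, so $\ell-I\ge\ell_{\min}$. Therefore
\begin{equation}
\label{bound1}
\Delta\ell\ge I_* .
\end{equation}
When $E$ is negligible, this bound depends only on $a(t)$, and not even on $d$.

If $J\ge0$ on the interval, we can find the optimal bound. The function
$u=\exp[c(\ell-\ell_{\min})]\ge1$ satisfies the linear inequality $u''+ca^6Ju\le0$. Define the positive operator
${\cal G}f=c\int G\,a^6Jf\,d\bar\eta$. Then $u-{\cal G}u$ is concave and at least $1$ at the ends, so
$u\ge1+{\cal G}u$. By iteration, $u$ is no smaller than any partial sum of $Y=\sum_{j\ge0}{\cal G}^j1$. The series
therefore converges, and its sum satisfies $Y=1+{\cal G}Y$, that is,
\begin{equation}
\label{yeq}
Y''+ca^6JY=0,\qquad Y(\eta_1)=Y(\eta_2)=1 .
\end{equation}
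From $u\ge Y$ we get
\begin{equation}
\label{bound2}
\Delta\ell\ge\Delta_*\equiv\frac1c\ln Y_{\max},\qquad I_*\le\Delta_*\le-\frac1c\ln(1-cI_*).
\end{equation}
The lower estimate of $\Delta_*$ is equation (\ref{bound1}) applied to $c^{-1}\ln Y$, which saturates equation
(\ref{concave}). The upper estimate holds for $cI_*<1$ and follows from ${\cal G}1=cI$. For $E=0$, the metric which
led to equation (\ref{converse}) attains $\Delta\ell=\Delta_*$, provided that $\zeta=-\dot Y/cY$ also obeys equation
(\ref{main2}). This is easy to check. The concave function $Y\ge1$ is steepest at an end of the interval, and there
$Y=1+{\cal G}Y$ gives $|Y'|\le cY_{\max}|I'|$. So
\begin{equation}
\label{slope}
|\zeta|\le a^{-3}Y_{\max}\max\{|I'(\eta_1)|,|I'(\eta_2)|\}.
\end{equation}

(2) {\it Past value.} Taylor's formula about $\eta_0$ and equation (\ref{concave}) give, for $\eta<\eta_0$ and for
either sign of $J$,
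\begin{equation}
\label{bound3}
\ell(\eta)\le\zeta_0a_0^3(\eta_0-\eta)-\int_\eta^{\eta_0}(\bar\eta-\eta)\,a^6J\,d\bar\eta .
\end{equation}
Thus, if the drift vanishes today, acceleration forces $\alpha$ to have been smaller in the past.

(3) {\it Duration of a small drift.} Fix $\zeta_c>0$, and suppose that $J-3H\zeta_c\ge j>0$ during some period.
Equation (\ref{main1}) gives $\dot\zeta\ge j$ whenever $|\zeta|\le\zeta_c$. So $\zeta$ can cross this band only once
in that period, and it stays inside for a time
\begin{equation}
\label{bound4}
\Delta t\le2\zeta_c/j .
\end{equation}
For example, in a flat de Sitter phase with $E\le E_*\ll H^2$, equation (\ref{main2}) confines $\zeta$ to the band
with $\zeta_c=(E_*/c)^{1/2}$. Such a phase lasts at most about $\zeta_c/3H\ll1$ e-folds.

(4) {\it Late time acceleration.} Suppose that $a\propto t^p$ with $p>1$ at late times, and that $t^2E\to0$. For
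$v=t\zeta$, equation (\ref{main1}) reads
\begin{equation}
\frac{dv}{d\ln t}\ge cv^2-(3p-1)v+6p(p-1)-t^2E .
\end{equation}
If the quadratic has no real root, the right hand side eventually exceeds a positive multiple of $1+v^2$, and $v$
diverges at a finite time. Therefore
\begin{equation}
\label{bound5}
24c\,p(p-1)\le(3p-1)^2 .
\end{equation}
For $d=7$ this gives $p<1.177$, or $w=-1+2/3p>-0.434$. Russo and Townsend found this limit for scaling solutions
with $X=0$ \cite{rt1}, and they asked whether $X\neq0$ allows smaller values of $w$ \cite{rt2}. We see that it does
not, as long as $t^2E\to0$.

Now we apply the bounds to our Universe, and from here on we neglect $E$ and $F$. We take the flat $\Lambda$CDM
expansion history with $\Omega_{m0}=0.3$ as a description of the past. With $H_\Lambda^2=0.7H_0^2$ and
$x=3H_\Lambda t/2$, we have
\begin{equation}
\fl a^3\propto\sinh^2x,\qquad \frac{\ddot a}{a}=H_\Lambda^2\left(1-\frac{1}{2\sinh^2x}\right),\qquad
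\dot H=-\frac{3H_\Lambda^2}{2\sinh^2x}.
\end{equation}
The general solution of $I''=-a^6J$ is elementary,
\begin{eqnarray}
\label{isol}
I=\frac83\left[\frac12\ln\sinh x-(x+C_1)\coth x\right]+C_2,\\
\label{islope}
\sinh^2x\,\frac{dI}{dx}=\frac83\left(x+C_1-\frac14\sinh2x\right).
\end{eqnarray}
The acceleration begins at $\sinh^2x_1=1/2$, which is $x_1=0.65848$ or redshift $z=0.67$. Today
$\sinh^2x_0=7/3$ and $x_0=1.20994$. The condition $I(x_1)=I(x_0)$ gives $C_1=-0.14806$. The square bracket in
equation (\ref{isol}) is then $-1.05736$ at both ends, and it reaches its maximum $-1.03646$ at $x=0.9275$. So
$I_*=0.05573$, and for every $d$
\begin{equation}
\label{num1}
\frac{\alpha_{\max}}{\alpha_{\min}}>1.057\qquad {\rm for}\quad 0\le z\le0.67 .
\end{equation}
For $d=7$, equation (\ref{bound2}) gives $0.0557<\Delta_*<0.0579$ and $Y_{\max}<1.08$. The bracket in equation
(\ref{islope}) is $0.077$ at $x_1$ and $-0.333$ at $x_0$, so equation (\ref{slope}) gives
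$|\zeta|<1.44H_\Lambda/\sinh^2x$. Since $\sinh^2x\ge1/2$, we get $c\zeta^2<5.4H_\Lambda^2/\sinh^2x<-4\dot H$, and
equation (\ref{main2}) holds. The optimum $\Delta_*$ is therefore attained. The least value of
$\alpha_{\max}/\alpha_{\min}$ allowed by the SEC in eleven dimensions lies between $1.057$ and $1.060$.

The last term of equation (\ref{bound3}), with its sign, is the solution (\ref{isol}) whose value and slope vanish at
$x_0$. This fixes $C_1=0.18450$. At $z=0.14$ we have $x=1.05069$, and the square bracket is $-1.46582$, compared with
$-1.45484$ today. Hence
\begin{equation}
\label{num2}
\ln\frac{\alpha(z=0.14)}{\alpha_0}\le-0.029+\zeta_0a_0^3(\eta_0-\eta).
\end{equation}

\section{Discussions}
For any smooth warped compactification which obeys the SEC, we found that the acceleration and the internal volume
are related by equations (\ref{main1}) and (\ref{main2}). The freedom $X\neq0$, which made the earlier general
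inequality inconclusive, enters only through the remainder $E$. The de Sitter example of \cite{rt2} and the bounce of
\cite{faruk} use metrics which oscillate at the Kaluza-Klein frequency, so they lie outside the regime
$\epsilon\ll1$. Inside this regime, the large variation of $\alpha$ which Gong and Wang expected to be generic
\cite{gong} is unavoidable, and equation (\ref{bound2}) gives its least size.

Optical clocks give $\dot\alpha/\alpha=1.8(2.5)\times10^{-19}$ yr$^{-1}$ \cite{filzinger}, so we take
$|\zeta_0|\le\zeta_c=7\times10^{-19}$ yr$^{-1}$. This limit alone does not exclude the models, because we could live at
the turning point of the volume. For $H_0=70$ km s$^{-1}$ Mpc$^{-1}$, we have
$J=3.3H_0^2=1.7\times10^{-20}$ yr$^{-2}$ today. By equation (\ref{bound4}), the drift then stays within the clock limit
for less than $85$ years, although the acceleration has lasted about $6\times10^9$ years. Even this fine-tuning fails
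when a second epoch is included. The Oklo reactor operated a time $T\simeq1.8\times10^9$ years ago, at $z\simeq0.14$,
and it gives \cite{damour}
\begin{equation}
\label{oklo}
-0.9\times10^{-7}<\frac{\alpha_{\rm Oklo}-\alpha_0}{\alpha_0}<1.2\times10^{-7},
\end{equation}
if the other couplings are held fixed. The last term in equation (\ref{num2}) is below $3\times10^{-9}$. So $\alpha$ was
smaller by at least $2.8\%$, which exceeds the limit (\ref{oklo}) by more than five orders of magnitude.

This conflict does not depend on the $\Lambda$CDM form of the expansion. The integral in equation (\ref{bound3}) is
$6\int W(\ddot a/a)\,d\bar t$ with the weight $W=(\bar\eta-\eta)a^3(\bar t)\ge\bar t-t$, and $\int Wd\bar t\ge T^2/2$.
The two measurements therefore require the weighted mean of $\ddot a/a$ since the Oklo epoch to be less than
$2\times10^{-6}H_0^2$. In other words, they exclude any expansion history with appreciable mean acceleration over
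that period.

As in \cite{gong}, we identified the observed scale factor with that of the Einstein frame. If particle masses scale as
$V^{-\gamma}$ in this frame, then atomic standards measure $e^{\gamma\ell}a$ and $e^{\gamma\ell}dt$ instead. In terms
of these measured quantities, equation (\ref{main1}) becomes
\begin{equation}
(1-6\gamma)\dot\zeta+3(1-2\gamma)H\zeta-(c-2\gamma)\zeta^2\ge6\frac{\ddot a}{a},
\end{equation}
so a constant $\alpha$ forbids acceleration for every $\gamma$. The value $\gamma=1/2$ corresponds to masses which are
fixed in $D$ dimensional Planck units, and it gives $\ddot\ell\ge3\ddot a/a$. For the history used above,
$\ddot a/a>0.47H_0^2$ since the Oklo epoch. With the clock limit we then get $\ell>0.011$ at that epoch, so the
variation changes sign but is still far too large.

A viable model has to give up one of our assumptions. Orientifold planes, Casimir energy, the Romans mass and higher
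curvature corrections can violate the SEC, and singular internal spaces are not covered. If the photon is localized on a
cycle, the bounds still hold for $V$, but $\alpha$ also depends on the shape of the internal space. If $X\neq0$ and the
evolution is as fast as the Kaluza-Klein scale, the inequalities remain true but the remainder need not be small. The
no-horizon theorem of \cite{tonioni} needs no such separation of scales, so it is complementary to our bounds. Finally,
our bounds are optimal among metrics which obey the SEC. We have not shown that the fields of M theory can source the
extremal metric, so the least variation in M theory itself may be larger.

\end{document}
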